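\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\X{{\mathcal X}}
\def\H{{\mathcal H}}
\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\Res{{\mathcal R}}
\def\l{\lambda}
\def\e{\mathrm{e}}

\begin{document}
\title[Sharp asymptotics for nonlocal diffusion with holes]{Sharp asymptotic behavior for a one-dimensional nonlocal diffusion equation in domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $\partial_t u=J*u-u$ outside a set $\H\subset\R$, with $u=0$ in $\H$. Cort\'azar, Elgueta, Quir\'os and Wolanski proved, without a rate, that solutions approach a dipole corrected by a stationary solution if $\H$ is bounded and open, $J$ is smooth, even, nonincreasing in $\R_+$ and compactly supported, and the datum has a second moment. We obtain this behavior for every centered probability density $J$ with finite variance, every set $\H$ of positive measure, bounded or not, and every bounded datum with a first moment. A half line can carry a dipole if and only if $|x|$ is integrable over the part of $\H$ that it contains. When $\int_\H|x|<\infty$ we bound the error by the tails of $x^2J+|x|\X_\H+|xu_0|$, and we prove a converse for nonnegative data: for $0<\theta<1$ the scaled error is $O(t^{-\theta/2})$ exactly when these tails are $O(R^{-\theta})$. Under one more moment, and for bounded holes, we find the next term of the expansion. In the original setting this gives the optimal rate, $t^{-1/2}$, with its exact constant.
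\end{abstract}

\maketitle

\section{Introduction}

Let $\H\subset\R$ represent the holes of a medium, and let $\Omega=\R\setminus\H$. We only ask that
\begin{equation}\label{HH}\tag{$H_\H$}
\H\text{ is measurable},\qquad |\H|>0.
\end{equation}
We are interested in the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{problem}
\begin{cases}
\partial_t u=Lu:=J*u-u&\text{in }\Omega\times\R_+,\\
u=0&\text{in }\H\times\R_+,\\
u(\cdot,0)=u_0&\text{in }\R.
\end{cases}
\end{equation}
The kernel may be unbounded, nonsymmetric and of unbounded support. It satisfies
\begin{equation}\label{HJ}\tag{$H_J$}
0\le J\in L^1(\R),\quad \int_\R J=1,\quad \int_\R zJ(z)\,dz=0,\quad q:=\frac12\int_\R z^2J(z)\,dz<\infty.
\end{equation}
The initial datum, which may change sign, satisfies
\begin{equation}\label{Hu}\tag{$H_{u_0}$}
u_0\in L^\infty(\R),\qquad u_0=0\text{ in }\H,\qquad \int_\R|xu_0(x)|\,dx<\infty.
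\end{equation}
These three hypotheses are in force throughout the paper. Relations between functions of $x$ hold almost everywhere, and suprema in $x$ are essential ones.

Let $x_\pm=\max\{\pm x,0\}$ and
$$
\Gamma(x,t)=\frac{\e^{-x^2/(4qt)}}{(4\pi qt)^{1/2}},\qquad h(x,t)=\frac{\Gamma(x,t)}{qt},\qquad D(x,t)=xh(x,t)=-2\partial_x\Gamma(x,t).
$$
Thus $D$ is the dipole solution of the heat equation with diffusivity $q$ that has unit first moment in $\R_+$. We write $P_tf$ for the solution to~\eqref{problem} with datum $\X_\Omega f$. A star marks the objects associated with the reflected kernel $J^*(z)=J(-z)$. We define
$$
\phi_\pm=\lim_{t\to\infty}P_tx_\pm,\qquad M_\pm=\int_\R u_0\phi_\pm^*,\qquad \phi_0=M_+\phi_++M_-\phi_-.
$$
The limits exist and are stationary solutions; see Proposition~\ref{prop:stationary}. The quantity that we study is the scaled error
$$
E(t)=\sup_{x\in\R}\frac{t^{3/2}}{\min\{1+|x|,\,t^{1/2}\}}\big|u(x,t)-\phi_0(x)h(x,t)\big|.
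$$

The problem was considered by Cort\'azar, Elgueta, Quir\'os and Wolanski in dimensions $N\ge3$ \cite{CEQW1}, in the plane \cite{CEQW4}, on a half line \cite{CEQW2} and, in the paper closest to ours, on the line \cite{CEQW3}. Their main result, \cite[Theorem 1.1]{CEQW3}, together with their very far field estimate, says that $E(t)\to0$ if $\H$ is bounded and open, $J\in C^2_{\rm c}(\R)$ is even and nonincreasing in $\R_+$, and $u_0$ has a finite second moment. (The integrals giving $M_\pm$ must extend over all of $\R$, as they do in \cite[Proposition 3.3]{CEQW3}.) The proof uses compactness and yields no rate. For the local heat equation in exterior domains, rates were obtained by Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ}.

Problem~\eqref{problem} describes a random walk killed when it lands in $\H$. Uchiyama \cite{U} found the leading term of the transition probabilities for centered lattice walks with finite variance killed on a finite set, and asked for non-lattice extensions \cite[Remark 1(g)]{U}. For non-lattice walks and bounded sets with interior points, Vysotsky \cite{V} obtained the asymptotics of the survival probability and a weak limit theorem. Much more is known if $\H$ is a half line: local limit theorems \cite{Do,GX}, Berry--Esseen bounds \cite{DTW2} and, for lattice walks, asymptotic expansions \cite{DTW1,T}. In that case, however, the walk cannot jump over the hole.

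Our first result removes all the additional hypotheses of~\cite{CEQW3}.

\begin{teo}\label{thm:main}
Assume \eqref{HH}, \eqref{HJ} and \eqref{Hu}. Then $E(t)\to0$ as $t\to\infty$. Moreover, for each choice of sign, $\phi_\pm=\phi_\pm^*=0$ if $\int_\H x_\pm\,dx=\infty$, and otherwise $\phi_\pm$ is the unique locally bounded solution to
\begin{equation}\label{stationary}
L\phi=0\text{ in }\Omega,\qquad\phi=0\text{ in }\H,\qquad \phi(x)=x_\pm+o(|x|)\text{ as }|x|\to\infty,\ x\in\Omega.
\end{equation}
\end{teo}

None of the moment conditions in \eqref{HJ} and \eqref{Hu} can be dropped; see the end of Section~\ref{sect:optimality}. To measure the speed of convergence we introduce
$$
\omega(R)=\int_\R\big(x^2J+|x|\X_\H\big)\min\Big\{1,\frac{|x|}R\Big\}\,dx+\int_\R|xu_0|\min\Big\{1,\frac{x^2}{R^2}\Big\}\,dx.
$$

\begin{teo}\label{thm:rate}
If in addition $\int_\H|x|\,dx<\infty$, then $E(t)\le C\omega(t^{1/2})$ for all $t\ge1$, with $C=C(J,\H,u_0)$.
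\end{teo}

In particular, $E(t)=O(t^{-1/2})$ under the assumptions of~\cite{CEQW3}. On the scale of powers the bound is sharp for each individual kernel, hole and datum.

\begin{teo}\label{thm:converse}
Assume the hypotheses of Theorem~\ref{thm:rate}, $u_0\ge0$ and $M_+,M_->0$.

\noindent{\rm(i)} Let $0<\theta<1$. Then $E(t)=O(t^{-\theta/2})$ if and only if
$$
\int_{|x|>R}\big(x^2J+|x|\X_\H+|x|u_0\big)\,dx=O(R^{-\theta}).
$$

\noindent{\rm(ii)} Suppose that one of the integrals $\int_\R|z|^3J$, $\int_\H x^2$ is finite, as happens if $\H$ is bounded. Then $E(t)=O(t^{-1/2})$ if and only if both are finite and $\int_{|x|>R}|x|u_0=O(R^{-1})$.
\end{teo}

This is a counterpart of Ibragimov's characterization of the rates in the central limit theorem \cite{I}. In that theorem the rate $t^{-1/2}$ does not force a finite third absolute moment; with a bounded hole it does. We do not decide the case $\theta=1$ when both integrals in~(ii) diverge.

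Our last result gives the next term of the expansion.

\begin{teo}\label{thm:second}
Assume \eqref{HH}, \eqref{HJ} and \eqref{Hu}, that $\H$ is bounded and that $\int_\R(|x|^3J+x^2|u_0|)<\infty$. Then the limits $c_\pm=\lim_{x\to\pm\infty}(\phi_0(x)-M_\pm|x|)$ exist. Let $m_3=\int_\R z^3J$, $b_\pm=\pm m_3M_\pm/(12q)$ and
$$
w(x,t)=\frac{x^2}{2qt}\left(b_\pm\Big(\frac{x^2}{2qt}-3\Big)-c_\pm\right)h(x,t)\quad\text{for }\pm x\ge0.
$$
Then
$$
\sup_{x\in\Omega}\frac{t^{2}}{\min\{1+|x|,\,t^{1/2}\}}\big|u-\phi_0h-w\big|(x,t)\to0\quad\text{as }t\to\infty.
$$
Consequently, $\displaystyle\lim_{t\to\infty}t^{1/2}E(t)=\sup_{y\ne0}\frac{|w(y,1)|}{\min\{1,|y|\}}$.
\end{teo}

\noindent\emph{Remark. } The last limit is positive unless $c_\pm=b_\pm=0$. A translation of $\H$ and $u_0$ by $x_0$ changes $c_+$ into $c_+-M_+x_0$. Hence, if $M_+\neq0$, the error has exact order $t^{-1/2}$ for all translates of the configuration but at most one, even for the kernels of \cite{CEQW3}.

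\medskip

The approximant $\phi_0h$, and the computation of $M_\pm$ from stationary solutions, come from \cite{CEQW2,CEQW3}. The explicit barriers used there depend on the shape of $J$, and we argue differently. We invert $L$ by Wiener's lemma, a classical tool of renewal theory, and estimate the sine transform of $u$ on each half line. Then we pass to an $L^2$ bound by Schonbek's Fourier splitting \cite{S}, which was applied to nonlocal equations in \cite{IR}. The definition of $\phi_\pm$ as a limit, and the way we combine a survival estimate with the smoothing of the free flow, are usual for conditioned random walks; see \cite{DW}. The converse rests on a sign property: the residual of $\phi_0h$, divided by $h$, has a nonpositive fourth derivative with respect to $1/t$.

\medskip

\noindent\textsc{Organization of the paper. } Section~\ref{sect:size} contains the size estimates. In Section~\ref{sect:stationary} we describe the stationary solutions and estimate the residual of $\phi_0h$. The far field is treated in Section~\ref{sect:far}, and Theorems~\ref{thm:main} and~\ref{thm:rate} are completed in Section~\ref{sect:near}. Theorems~\ref{thm:converse} and~\ref{thm:second} are proved in Sections~\ref{sect:optimality} and~\ref{sect:second}.

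\medskip

\noindent\textsc{Notation. } Positive constants $C$, $c$ may depend on $J$, $\H$, $u_0$ and fixed test functions. Primes on functions of $(x,t)$ are derivatives in $x$. For $R\ge1$ we put
\begin{gather*}
\rho(x)=1+|x|,\qquad\rho_R=\min\{\rho,R\},\qquad\beta_R(x)=\min\{1,|x|/R\},\\
[f]_R=\int_\R\beta_R|f|,\qquad \|f\|_{(R)}=\|f\|_1+R\|f\|_\infty.
\end{gather*}
We also use $[\,\cdot\,]_R$ and $\|\cdot\|_1$ for finite measures. The Fourier transform is $\hat f(\xi)=\int \e^{-i\xi x}f(x)\,dx$.

\section{Size estimates}\label{sect:size}

We first construct potentials for $L$ in the whole line. They will serve as supersolutions, and will give the right size of $u$ up to the far field scale.

\subsection{Inverting the operator}
Let $K=Lx_+=Lx_-$. That is, $K(y)=\int J(z)(z-y)_+\,dz$ for $y>0$ and $K(y)=\int J(z)(y-z)_+\,dz$ for $y<0$. Then
\begin{equation}\label{K}
0\le K(y)\le\int_{|z|>|y|}|z|J(z)\,dz,\qquad\int K=q,\qquad[K]_R\le[x^2J]_R.
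\end{equation}
Since $J$ is centered, Taylor's formula gives $Lf=K*f''$ whenever $f''\in L^1+L^\infty$. If $\eta(x)=\eta_1(x/R)$ for a fixed Schwartz function $\eta_1$, this formula and the identity $xL\eta=L(x\eta)+\int zJ(z)(\eta(x-z)-\eta(x))\,dz$ yield
\begin{equation}\label{Leta}
\|(R+|x|)L\eta\|_{(R)}\le C.
\end{equation}
By \eqref{HJ} and the Riemann--Lebesgue lemma,
\begin{equation}\label{symbol}
c\min\{1,\xi^2\}\le1-\operatorname{Re}\hat J(\xi)\le C\min\{1,\xi^2\}.
\end{equation}

Wiener's lemma \cite{GRS} states that if $f\in L^1(\R)$ and $1+\hat f$ has no real zeros, then $\delta+f$ has a convolution inverse in $\delta+L^1(\R)$, where $\delta$ is the Dirac mass. The transform of $Q=\delta-J+K$ is $(1+\xi^{-2})(1-\hat J(\xi))\ne0$ for $\xi\neq0$, and $q$ for $\xi=0$. Hence there is a finite measure $N$ with $Q*N=\delta$ and $N(\R)=1/q$. It follows that
\begin{equation}\label{inverse}
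L(\Phi-\Phi'')=Q*\Phi''=g\qquad\text{if }\Phi''=N*g,\ g\in L^1.
\end{equation}
One such function is $\Phi_g(x)=\frac12\int(|x-y|-|y|)(N*g)(y)\,dy$. It satisfies
\begin{equation}\label{Phi}
|\Phi_g(x)|\le C|x|\|g\|_1,\qquad \lim_{|x|\to\infty}\frac{\Phi_g(x)}{|x|}=\frac1{2q}\int g.
\end{equation}

\subsection{Decay of the solution}
We have $P_tf=\e^{t(T-1)}(\X_\Omega f)$, where $Tf=\X_\Omega(J*f)$. The operator $T$ is positive, and bounded on $L^p$, $\rho L^\infty$ and $\rho^{-1}L^1$. The adjoint of $P_t$ is $P_t^*$, and $|P_tf|\le\e^{tL}|f|$. Differentiating in $t$ we find, for $f\in\rho L^\infty$,
\begin{equation}\label{Dynkin}
P_tf=\X_\Omega f+\int_0^tP_s\big(Lf-J*(\X_\H f)\big)\,ds.
\end{equation}
Let $\G g=\int_0^\infty P_tg\,dt$ for $g\ge0$. By \eqref{Dynkin},
\begin{equation}\label{comparison}
0\le f\in\rho L^\infty,\quad Lf=-g\le0\text{ in }\Omega\quad\Longrightarrow\quad P_tf\le f,\quad\G g\le f.
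\end{equation}

\begin{lema}\label{lem:green}
We have $P_t\rho\le C\rho$ and $P_t1\le C\rho(1+t)^{-1/2}$. Moreover, for $g\ge0$,
\begin{equation}\label{green}
\G g\le C(\|g\|_1+\|g\|_\infty)\rho,\qquad \G g\le C(\|\rho g\|_1+\|g\|_\infty).
\end{equation}
\end{lema}
\begin{proof}
Fix a bounded probability density $\nu$ with bounded support that vanishes in $\Omega$. If $C$ is large, $a=\Phi_\nu-N*\nu+C$ is comparable to $\rho$ by \eqref{Phi}, and $La=0$ in $\Omega$. So \eqref{comparison} gives $P_t\rho\le C\rho$. Applied to $f=C(\|g\|_1+\|g\|_\infty)a-\Phi_g+N*g$, it gives the first bound in \eqref{green}.

For the second one, let $g_0=\nu\int g-g$ and $Z=\frac12|x|*g_0$. Since $\int g_0=0$,
$$
|Z(x)|=\frac12\Big|\int(|x-y|-|x|)g_0(y)\,dy\Big|\le C\|\rho g\|_1.
$$
Thus $f=N*(Z-g_0)$ is bounded by $C(\|\rho g\|_1+\|g\|_\infty)$, and $Lf=g_0=-g$ in $\Omega$ by \eqref{inverse}. We apply \eqref{comparison} to $f+\|f\|_\infty$.

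Finally, $P_t1$ is nonincreasing in $t$ by \eqref{Dynkin}, and $1\le\X_{(-R,R)}+\rho/R$. Therefore $tP_t1\le\int_0^tP_s1\,ds\le C\rho(R+t/R)$. For $t\ge1$ we choose $R=t^{1/2}$.
\end{proof}

The equation does not regularize, but the part of the flow that fails to do so is exponentially small.

\begin{lema}\label{lem:smoothing}
For $1\le p\le\infty$, $R\ge1$ and $0\le t\le R^2$,
$$
\|P_tf/\rho_R\|_\infty\le C(1+t)^{-\frac12-\frac1{2p}}\|f\|_p+C\e^{-ct}\|f/\rho_R\|_\infty.
$$
\end{lema}
\begin{proof}
Let $J_1=\min\{J,1\}$, $\kappa=\int J_1>0$ and $\Sigma_t=\e^{-t}\sum_{n\ge0}t^n(J-J_1)^{*n}/n!$. This positive measure has mass $\e^{-\kappa t}$, and $\int\rho\,d\Sigma_t\le C(1+t)\e^{-\kappa t}$. By Duhamel's formula,
$$
\e^{tL}f=\Sigma_t*f+W_t*f,\qquad W_t=\int_0^t\e^{(t-s)L}(J_1*\Sigma_s)\,ds.
$$
Hence $0\le W_t\le1/\kappa$, $\|W_t\|_1\le1$ and, by \eqref{symbol}, $|\widehat W_t|\le C|\hat J_1|\e^{-ct\min\{1,\xi^2\}}$. Since $\hat J_1\in L^2\cap L^\infty$, we get $\|W_t\|_2^2\le C(1+t)^{-1/2}$. The identity $W_{2t}=W_t*W_t+2\Sigma_t*W_t$ now gives $\|W_t\|_\infty\le C(1+t)^{-1/2}$. Using H\"older's inequality and $\rho_R(x-z)\le\rho_R(x)\rho(z)$, we obtain
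$$
|P_{t/2}f|\le C(1+t)^{-\frac1{2p}}\|f\|_p+C\e^{-ct}\|f/\rho_R\|_\infty\,\rho_R.
$$
We apply $P_{t/2}$ once more. By Lemma~\ref{lem:green}, $P_{t/2}\rho_R\le C\rho_R$ and, as $t\le R^2$, also $P_{t/2}1\le C(1+t)^{-1/2}\rho_R$.
\end{proof}

\begin{coro}\label{cor:size}
For all $t>0$,
$$
\|\rho u(t)\|_1\le C,\qquad\|u(t)\|_1\le Ct^{-1/2},\qquad\int_t^\infty|u(x,s)|\,ds\le C\min\{1,\rho(x)t^{-1/2}\}.
$$
Moreover, $|u(x,t)|\le Ct^{-3/2}\rho_{\sqrt t}(x)$ for $t\ge1$.
\end{coro}
\begin{proof}
The first two bounds follow by duality from Lemma~\ref{lem:green} for $P_t^*$. The last one follows from Lemma~\ref{lem:smoothing} with $p=1$, applied to $P_{t/2}u(t/2)$. Integrating it in time, and using that $\G|u_0|\le C$ by \eqref{green}, we get the third.
\end{proof}

\section{The stationary problem}\label{sect:stationary}

Stationary solutions need not be continuous in $\Omega$, and $\phi_\pm-x_\pm$ need not be bounded. In place of estimates for their derivatives we will use a decomposition into a Lipschitz part and an integrable part. We call the side $\pm$ \emph{thin} if $\int_\H x_\pm<\infty$, and \emph{thick} otherwise.

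\subsection{Existence, uniqueness and structure}

\begin{prop}\label{prop:stationary}
The limits $\phi_\pm$ exist and vanish in $\H$. They satisfy $0\le\phi_\pm\le C\rho$ and $\mu_\pm:=L\phi_\pm=\X_\H(J*\phi_\pm)\in L^1$. For a thick side, $\phi_\pm=0$. For a thin side, $\phi_\pm$ is the unique locally bounded solution to \eqref{stationary}, $J*\phi_\pm=x_\pm+o(|x|)$ as $|x|\to\infty$, and
\begin{equation}\label{decomposition}
\phi_\pm=x_\pm+\psi_\pm-\sigma_\pm,\qquad\sigma_\pm=N*\mu_\pm,\qquad|\psi_\pm'(x)|\le\int_{|y|\ge|x|}|\sigma_\pm(y)|\,dy,
\end{equation}
with $\psi_\pm$ Lipschitz.
\end{prop}
\begin{proof}
We consider the sign $+$ and omit it from $\phi$, $\mu$ and $\sigma$.

\noindent\textit{Existence. } By \eqref{Dynkin},
$$
0\le P_tx_+=\X_\Omega x_++\int_0^tP_sK\,ds-\int_0^tP_s\big(J*(\X_\H x_+)\big)\,ds.
$$
Both integrals increase with $t$. The first is at most $C\rho$ by \eqref{green}, and hence so is the second. Therefore the limit exists, and
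\begin{equation}\label{phi.green}
0\le\phi=\X_\Omega x_++\G K-\G\big(J*(\X_\H x_+)\big)\le C\rho.
\end{equation}
Dominated convergence gives $P_s\phi=\phi$ for all $s$. So $T\phi=\phi$, which means that $L\phi=\X_\H(J*\phi)\ge0$. By \eqref{Leta}, $\int\mu\,\e^{-x^2/R^2}=\int\phi\,L^*\e^{-x^2/R^2}\le C$, whence $\mu\in L^1$.

\noindent\textit{Representation. } The function $f=\phi-\Phi_\mu+N*\mu$ lies in $\rho L^\infty+L^1$, and $Lf=0$ in $\R$. Let $\hat\eta\in C_{\rm c}^\infty(\R\setminus\{0\})$. Then $\hat\eta/(\hat J-1)\in C^2_{\rm c}$ is the transform of a function $g$ with $\rho^2g\in L^2$, and thus $\rho g\in L^1$. We get $\eta*f=(Lg)*f=g*Lf=0$. So $\hat f$ is supported at the origin and $f$ is a polynomial, necessarily affine. Consequently $\phi=\Phi-\sigma$ with $\Phi''=\sigma=N*\mu$. The limits $\ell_\pm=\pm\Phi'(\pm\infty)$ exist, and $\ell_++\ell_-=q^{-1}\int\mu$.

\noindent\textit{Slopes. } Let $g_R=\frac2{3R^2}\X_{\{R<\pm x<2R\}}$, so that $\ell_\pm=\lim_{R\to\infty}\int\phi g_R\ge0$. For $0\le f\in L^1$, the two bounds in \eqref{green} give
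$$
\int g_R\,\G f=\int f\,\G^*g_R\le C\int f\min\{1,\rho/R\}\to0.
$$
From $\phi\le x_++\G K$ we deduce $\ell_-=0$. If the side $+$ is thin, \eqref{phi.green} gives $\ell_+=1$, and \eqref{decomposition} holds with $\psi_+=\Phi-x_+$.

In either case, since $\sigma\in L^1$ and $\phi\le C\rho$, for each $\ep>0$ there is a set $A$ of finite measure with $|\phi-\ell_+x_+|\le\ep\rho+C\rho\X_A$. Now $J*(\rho\X_A)\le\rho\cdot((\rho J)*\X_A)$, and the last convolution vanishes at infinity. Hence $J*\phi=\ell_+x_++o(|x|)$. For a thin side this gives \eqref{stationary}, because $\phi=J*\phi$ in $\Omega$. For a thick side it is compatible with $\mu\in L^1$ only if $\ell_+=0$. But then $\mu=0$, so $\phi$ is affine. As it vanishes in $\H$, $\phi=0$.

\noindent\textit{Uniqueness. } A locally bounded solution $\tilde\phi$ to \eqref{stationary} satisfies $P_t\tilde\phi=\tilde\phi$, and $|\tilde\phi-x_+|\le\ep\rho+C_\ep$ in $\Omega$. By Lemma~\ref{lem:green}, $|\tilde\phi-P_tx_+|\le C\rho(\ep+C_\ep t^{-1/2})$. Thus $\tilde\phi=\phi$.
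\end{proof}

To make the decomposition quantitative we set
$$
\omega_0(R)=[x^2J]_R+\sum_{\pm\text{ thin}}[x_\pm\X_\H+\mu_\pm]_R.
$$
This function decreases to $0$, while $R\omega_0(R)$ is nondecreasing. In particular, $\omega_0(R)\ge c/R$, which we will use repeatedly. Since $\mu_\pm\le C\rho\X_\H$,
\begin{equation}\label{omega0}
\omega_0(R)\le C[x^2J+|x|\X_\H]_R\qquad\text{if both sides are thin.}
\end{equation}

\begin{lema}\label{lem:psi}
For a thin side, $R\ge1$ and $x\in\R$,
$$
[\sigma_\pm]_R\le C\omega_0(R),\qquad|\psi_\pm(x)|+|x\psi_\pm'(x)|\le C\omega_0(R)(R+|x|).
$$
\end{lema}
\begin{proof}
We have $|\beta_R(x+y)-\beta_R(y)|\le\beta_R(x)$. Thus, for finite measures $f$ and $g$,
\begin{equation}\label{commutator}
\|\beta_R(f*g)-f*(\beta_Rg)\|_1\le[f]_R\|g\|_1.
\end{equation}
As $\beta_R(Q*N)=\beta_R\delta=0$, this gives $\|Q*(\beta_RN)\|_1\le C[Q]_R$. Convolving with $N$ and using \eqref{K}, we obtain $[N]_R\le C[Q]_R\le C\omega_0(R)$. A second use of \eqref{commutator} bounds $[\sigma_\pm]_R$. By \eqref{decomposition}, both $|\psi_\pm(x)-\psi_\pm(0)|$ and $|x\psi_\pm'(x)|$ are at most $\int|\sigma_\pm(y)|\min\{|y|,|x|\}\,dy\le(R+|x|)[\sigma_\pm]_R$.
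\end{proof}

\subsection{The residual of the approximant}
For $f=f(x)$ let
\begin{equation}\label{Res}
\Res f=\partial_t(fh)-L(fh)+hLf=f\partial_th-\int J(z)f(x-z)\big(h(x-z,t)-h(x,t)\big)\,dz.
\end{equation}
We write $v=\phi_0h$ and $r=\Res\phi_0$. Then $v=0$ in $\H$ and $\partial_tv-Lv=r$ in $\Omega$.

\begin{lema}\label{lem:residual}
For $t=R^2\ge1$ we have $r(\cdot,t)=r_1+r_2$, where, with $\omega_0=\omega_0(R)$,
$$
\|r_1\|_{(R)}\le CR^{-3}\omega_0,\quad\|r_2\|_1\le CR^{-4}\omega_0,\quad|r|\le CR^{-4}\rho_R,\quad\|r\|_{3/2}\le CR^{-10/3}\omega_0.
$$
\end{lema}
\begin{proof}
By linearity and symmetry it suffices to treat $\phi_+=x_++\psi-\sigma$ for a thin side. We take $r_1=\Res x_++\Res\psi$ and $r_2=-\Res\sigma$. Let $\eta=R^3h(\cdot,t)$ and $\dot\eta=R^3\partial_th(\cdot,t)$. Both $\eta$ and $R^2\dot\eta$ are fixed Schwartz functions of $x/R$. Since $\eta'(0)=0$,
\begin{equation}\label{even}
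|\eta(x-z)-\eta(x)|\le C\beta_R(z)\beta_R(|x|+|z|).
\end{equation}

\noindent\textit{The linear part. } We have $(x_+\eta)''=\eta(0)\delta+k$, with $k=\X_{\R_+}(x\eta)''$. Moreover $x_+\dot\eta=qk$, because $D$ solves the heat equation. Therefore
\begin{equation}\label{res.linear}
R^3\Res x_+=(qk-K*k)+(\eta-\eta(0))K.
\end{equation}
As $(x\eta)''$ vanishes at $0$, $Rk$ is a fixed Lipschitz function of $x/R$ which decays rapidly together with its derivative. Hence $\|k-k(\cdot-y)\|_{(R)}\le C\beta_R(y)$, and $\|qk-K*k\|_{(R)}\le C[K]_R$. The last term in \eqref{res.linear} is bounded by $C\beta_R^2K$, and $\|\beta_R^2K\|_{(R)}\le2[x^2J]_R$ by \eqref{K}.

\noindent\textit{The Lipschitz part. } We write
\begin{equation}\label{res.psi}
R^3\Res\psi=\psi(\dot\eta-L\eta)-\int J(z)\underbrace{\big(\psi(x-z)-\psi(x)\big)\big(\eta(x-z)-\eta(x)\big)}_{\mathcal A_z(x)}\,dz.
\end{equation}
Lemma~\ref{lem:psi} and \eqref{Leta} give $\|\psi(\dot\eta-L\eta)\|_{(R)}\le C\omega_0$. If $|x|>2|z|$, the bounds for $\psi'$ and $\eta'$ yield
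$$
|\mathcal A_z(x)|\le Cz^2\omega_0\,\frac{R+|x|}{|x|}\,\frac{|x|}{R^2}\,\e^{-cx^2/R^2}.
$$
If $|x|\le2|z|$, the bound for $\psi$ and \eqref{even} yield $|\mathcal A_z(x)|\le C\omega_0(R+|z|)\beta_R(z)^2$. Since $(R+|z|)\beta_R(z)\le2|z|$, we conclude that $\|\mathcal A_z\|_{(R)}\le Cz^2\omega_0$. This proves the estimate for $r_1$.

\noindent\textit{The integrable part. } By \eqref{even},
\begin{equation}\label{res.sigma}
R^3|\Res\sigma|\le\frac C{R^2}|\sigma(x)|+\frac CR\int J(z)|z|\Big(\beta_R(x-z)+\frac{|z|}R\Big)|\sigma(x-z)|\,dz.
\end{equation}
The right hand side has $L^1$ norm at most $C\omega_0/R$.

\noindent\textit{The remaining bounds. } We have $|\eta'|\le C/R$ and $|(\rho\eta)'|\le C$. So $\rho(x-z)|\eta(x-z)-\eta(x)|$ is bounded both by $C\rho(x)\rho(z)|z|/R$ and by $C|z|$. Inserting $\phi_+\le C\rho$ in \eqref{Res} we get $|r|\le CR^{-4}\rho_R$. In particular $\|r_2\|_\infty\le CR^{-3}$. By interpolation,
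$$
R^3\|r\|_{3/2}\le C\omega_0R^{-1/3}+C(\omega_0/R)^{2/3}\le C\omega_0R^{-1/3}.
$$
\end{proof}

\section{Far field limit}\label{sect:far}

We now compare $u$ and $v$ in the scale $|x|\sim t^{1/2}$ through their sine transforms on each half line. The test functions are
$$
g_\xi^\pm(x)=x_\pm\frac{\sin\xi x}{\xi x},\qquad g_0^\pm=x_\pm.
$$
We will use the dual form of \eqref{Dynkin},
\begin{equation}\label{weak}
\frac d{dt}\int uf=\int u\big(L^*f-J^**(\X_\H f)\big),\qquad f\in\rho L^\infty.
\end{equation}

\begin{prop}\label{prop:far}
Let $t=R^2\ge1$ and $\xi\in\R$. For a thin side,
\begin{equation}\label{far}
\Big|\int(u-v)(t)\,g_\xi^\pm+\e^{-q\xi^2t}\int u_0(x_\pm-g_\xi^\pm)\Big|\le C(1+\xi^2t)\,\omega_0(R).
\end{equation}
For a thick side, $\sup_\xi\big|\int(u-v)(t)\,g_\xi^\pm\big|\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
We take the sign $+$, and write $g=g_\xi^+$, $\omega_0=\omega_0(R)$ and $\Theta=1+\xi^2t$. An integration by parts gives $\int Dg=\e^{-q\xi^2t}$. Since $|g|\le x_+$, \eqref{decomposition} and Lemma~\ref{lem:psi} imply
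\begin{equation}\label{far.v}
\int v(t)g=M_+\e^{-q\xi^2t}+O(\omega_0).
\end{equation}
If the side is thick, then $\phi_+^*=0$ and $M_+=0$. Moreover $|\int u(t)g|\le\int|u_0|P_t^*x_+\to0$ by dominated convergence, and we are done.

Let the side be thin. The moment $m(s)=\int u(s)x_+=\int u_0P_s^*x_+$ tends to $M_+$, and by \eqref{weak}
\begin{equation}\label{moment}
m'(s)=\int u(s)F,\qquad F=K^*-J^**(\X_\H x_+).
\end{equation}
Here $F\in L^1$ and $[F]_R\le C\omega_0$, by \eqref{K} and \eqref{commutator}. Corollary~\ref{cor:size} then gives
\begin{equation}\label{moment.rate}
|m(s)-M_+|\le C\int|F|\min\{1,\rho s^{-1/2}\}\le C\omega_0Rs^{-1/2},\qquad0<s\le t.
\end{equation}

Next we test with $f=g-x_+$. This function is $C^1$, with $f''=-\xi^2g$ and $|f|\le C\Theta x_+\beta_R^2$. In particular, $\|\X_\H f\|_1\le C\Theta\omega_0$. Furthermore,
$$
\xi^2|g(x+y)-g(x)|\le\min\{\xi^2|y|,2|\xi|\}\le\Theta\beta_R(y)/R,
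$$
so that $L^*f=-\xi^2K^**g=-q\xi^2g+O(\Theta\omega_0/R)$ uniformly in $x$. Let $d(s)=M_++\int u(s)f$, and note that $\int u(s)g=d(s)+m(s)-M_+$. From \eqref{weak},
$$
|d'+q\xi^2d|\le q\xi^2|m-M_+|+\frac{C\Theta\omega_0}R\|u(s)\|_1+\int|u(s)|\,J^**(\X_\H|f|).
$$
By \eqref{moment.rate} and Corollary~\ref{cor:size}, each term on the right has integral over $(0,t)$ at most $C\Theta\omega_0$. Therefore
$$
\int u(t)g=\e^{-q\xi^2t}\Big(M_++\int u_0f\Big)+O(\Theta\omega_0).
$$
Subtracting \eqref{far.v} we obtain \eqref{far}.
\end{proof}

\section{Near field limit and global approximant}\label{sect:near}

The next result turns information on low frequencies into a pointwise bound in all scales, with no loss in the rate. We will use it again in Section~\ref{sect:second}.

\begin{prop}\label{prop:stability}
There is $B=B(J,\H)\ge1$ with the following property. Let $\ep=\ep(t)>0$ be such that $t\ep(t)$ is nondecreasing for $t\ge1$. Let $U\in C^1([1,\infty);L^1\cap L^\infty)$ vanish in $\H$ and satisfy $\|U(t)\|_\infty\le C/t$ and $\partial_tU=LU-r$ in $\Omega$, with $r=r_1+r_2$. Suppose that, for $t\ge1$,
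\begin{gather*}
\|r_1\|_2\le Ct^{-7/4}\ep,\quad\|r_2\|_1\le Ct^{-3/2}\ep^2,\quad\|r\|_{3/2}\le Ct^{-5/3}\ep,\quad|r|\le Ct^{-3/2}\ep\rho_{\sqrt t},\\
\Big|\int U(t)g_\xi^\pm\Big|\le C\ep\quad\text{for }|\xi|\le Bt^{-1/2}.
\end{gather*}
Then $|U(x,t)|\le C't^{-3/2}\ep(t)\rho_{\sqrt t}(x)$ for $t\ge1$, with $C'$ independent of $x$ and $t$.
\end{prop}
\begin{proof}
\textit{Fourier splitting. } Let
$$
\E(f)=-\int fLf,\qquad\E_d(f)=\iint_{|x-y|<d}|f(x)-f(y)|^2\,dx\,dy.
$$
By \eqref{symbol} and Plancherel's theorem, for fixed $d$ both forms are comparable to $\int\min\{1,\xi^2\}|\hat f|^2$. Fix $d\ge2$ with $|\H\cap(-d/2,d/2)|>0$. If $f\in L^1\cap L^2$ vanishes in $\H$, restricting $y$ to this set we find $\int_{-1}^1f^2\le C\E_d(f)$. Hence the odd extensions $f^\pm$ of $f|_{\R_\pm}$ satisfy
$$
\E_1(f^\pm)\le2\E_1(f)+C\int_{-1}^1f^2\le C\E(f).
$$
On the other hand, $|\widehat{f^\pm}(\xi)|=2|\xi|\,|\int fg_\xi^\pm|$. Splitting $\|\widehat{f^\pm}\|_2^2$ at $|\xi|=\kappa\le1$ we get
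$$
\|f\|_2^2\le C_0\kappa^{-2}\E(f)+C_0\kappa^3\max_\pm\sup_{|\xi|\le\kappa}\Big|\int fg_\xi^\pm\Big|^2,\qquad C_0=C_0(J,\H)\ge1.
$$

\noindent\textit{Estimate in $L^2$. } We take $B^2=5C_0/2$, $\kappa=Bt^{-1/2}$ and $Y(t)=\|U(t)\|_2^2$. For $t\ge B^2$ the last inequality gives $2\E(U)\ge5Y/t-Ct^{-5/2}\ep^2$. Moreover,
$$
2\Big|\int rU\Big|\le\frac Yt+t\|r_1\|_2^2+2\|r_2\|_1\|U\|_\infty\le\frac Yt+Ct^{-5/2}\ep^2.
$$
Since $Y'=-2\E(U)-2\int rU$, we arrive at $(t^4Y)'\le Ct^{-1/2}(t\ep)^2$. As $t\ep$ is positive and nondecreasing, integration yields $\|U(t)\|_2\le Ct^{-3/4}\ep(t)$ for all $t\ge1$.

\noindent\textit{Pointwise estimate. } We may assume $t\ge2$. We apply Lemma~\ref{lem:smoothing}, with $R=t^{1/2}$, to
$$
U(t)=P_{t/2}U(t/2)-\int_0^{t/2}P_s\,r(t-s)\,ds,
$$
taking $p=2$ in the first term and $p=3/2$ in the second. Since $\ep\le2\ep(t)$ in $[t/2,t]$,
$$
\|U(t)/\rho_R\|_\infty\le Ct^{-3/2}\ep(t)+C\e^{-ct}+C\ep(t)\int_0^{t/2}\big((1+s)^{-5/6}t^{-5/3}+\e^{-cs}t^{-3/2}\big)\,ds.
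$$
The right hand side is at most $Ct^{-3/2}\ep(t)$, because $\ep(t)\ge\ep(1)/t$.
\end{proof}

The monotonicity required of $\ep$ is easy to arrange. Any bounded $\ep_0\ge0$ is dominated by the admissible function
\begin{equation}\label{majorant}
\ep(t)=t^{-1}\Big(1+\sup_{1\le s\le t}s\ep_0(s)\Big),
\end{equation}
which is $o(1)$, respectively $o(t^{-1/2})$, if $\ep_0$ is.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rate}]
The assertions about $\phi_\pm$ and $\phi_\pm^*$ are contained in Proposition~\ref{prop:stationary}. Let $U=u-v$. By Corollary~\ref{cor:size}, $\|U(t)\|_\infty\le C/t$. By Lemma~\ref{lem:residual}, the conditions on $r$ in Proposition~\ref{prop:stability} hold whenever $\ep(t)\ge c\,\omega_0(t^{1/2})$. For a thin side and $|\xi|\le Bt^{-1/2}$, \eqref{far} gives
$$
\Big|\int U(t)g_\xi^\pm\Big|\le C\omega_0(t^{1/2})+C\int|xu_0|\beta_{\sqrt t}^2.
$$
This tends to $0$, as does the corresponding quantity for a thick side. Hence Proposition~\ref{prop:stability} applies with some $\ep=o(1)$, and $E(t)\to0$. If both sides are thin, \eqref{omega0} allows us to take $\ep(t)=\omega(t^{1/2})$, for which $t\ep(t)$ is nondecreasing.
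\end{proof}

\section{Optimality of the rate}\label{sect:optimality}

Here we prove Theorem~\ref{thm:converse}, whose hypotheses we assume. A dyadic decomposition shows that the conditions in (i), and those in (ii) for $\theta=1$, are equivalent to $\omega(R)=O(R^{-\theta})$. They are therefore sufficient, by Theorem~\ref{thm:rate}. From now on we suppose that $E(t)=O(t^{-\theta/2})$, with $0<\theta\le1$, and that $R$ is large.

Fix a smooth nonincreasing function $\zeta$, equal to $1$ in $(-\infty,1]$ and to $0$ in $[4,\infty)$, such that $\gamma=-\zeta'$ is positive in $[2,3]$. Let $\phi^R(y)=\phi_0(Ry)/R$. By Proposition~\ref{prop:stationary},
\begin{equation}\label{blowdown}
0\le\phi^R\le C\rho,\qquad\phi^R\to M_+y_++M_-y_-\quad\text{in }L^1_{\rm loc}(\R).
\end{equation}
For $\l\in[1,2]$ and $t=R^2/(4q\l)$ we define
$$
S_R(\l)=\int\gamma(x/R)\frac{r(x,t)}{h(x,t)}\,dx.
$$
Changing variables in \eqref{Res} we obtain
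\begin{equation}\label{SR}
\begin{aligned}
S_R(\l)&=q\int\gamma\phi^R\,(4\l^2y^2-6\l)\,dy-R^2\int J(z)\mathcal B_R(z/R,\l)\,dz,\\
\mathcal B_R(z,\l)&=\int\phi^R(y)\gamma(y+z)\big(\e^{\l(2yz+z^2)}-1\big)\,dy.
\end{aligned}
\end{equation}
In the last integral $2yz+z^2\le(y+z)^2\le16$. So $\mathcal B_R$ and each of its derivatives in $\l$ are bounded by $C\rho(z)$. The smallness of $E$ makes $S_R$ small in a weak sense.

\begin{lema}\label{lem:SR}
For each $\vartheta\in C_{\rm c}^\infty(1,2)$ we have $\int\vartheta S_R\,d\l=O(R^{-\theta})$.
\end{lema}
\begin{proof}
Passing from $\l$ to $t$, the integral becomes $\iint rg\,dx\,dt$, where $g(x,t)=Rg_1(x/R,t/R^2)$ and $g_1$ is a fixed smooth function with compact support in $[1,4]\times\R_+$. Since $\int_\H|x|<\infty$, we have $\|\X_\H g(t)\|_1\le C$. As $|r|\le CR^{-3}$ on the support of $g$, the region $x\in\H$ contributes $O(R^{-1})$. In $\Omega$ we have $r=LU-\partial_tU$, with $U=u-v$. Hence
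$$
\iint\X_\Omega rg=\iint U\big(\partial_tg+L^*g-J^**(\X_\H g)\big).
$$
The last factor is bounded in $L^1(dx)$, $|U|\le E(t)/t\le CR^{-2-\theta}$, and $t$ ranges over an interval of length $CR^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix a nonzero function $0\le\vartheta_0\in C_{\rm c}^\infty(1,2)$.

\noindent\textit{The tails of the kernel. } The first term in \eqref{SR} is quadratic in $\l$, whereas
$$
\partial_\l^4\mathcal B_R(z,\l)=z^4\int\phi^R(y)\gamma(y+z)(2y+z)^4\e^{\l(2yz+z^2)}\,dy\ge0.
$$
For $|z|\le1$ this is at least $cz^4$, as we see by restricting to $2\le y+z\le3$ and using \eqref{blowdown}. So Lemma~\ref{lem:SR} with $\vartheta=\vartheta_0^{(4)}$ gives $R^{-2}\int_{|z|\le R}z^4J=O(R^{-\theta})$. Summing this over the radii $2^iR$, $i\ge0$, we get
\begin{equation}\label{tails}
\int z^2\beta_R(z)^2J(z)\,dz=O(R^{-\theta}).
\end{equation}

\noindent\textit{Two auxiliary quantities. } Let
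$$
\tau_R=\frac1R\int_{|z|\le R}z^3J(z)\,dz,\qquad I_R=\int\phi^R\gamma_1,\qquad\text{where }\gamma_1=2\gamma+y\gamma'.
$$
Suppose that $f(0)=0$, $|f|\le C\rho$ and $\|f\|_{C^4[-1,1]}\le C$. Then $f(z)$ differs from $zf'(0)+\frac12z^2f''(0)+\frac16z^3f'''(0)\X_{[-1,1]}(z)$ by at most $Cz^2\min\{1,z^2\}$. By \eqref{tails},
\begin{equation}\label{Taylor}
R^2\int J(z)f(z/R)\,dz=qf''(0)+\tfrac16\tau_Rf'''(0)+O(R^{-\theta}).
\end{equation}
We apply this to $f=\mathcal B_R(\cdot,\l)$, for which $f''(0)=\int\phi^R\big(4\l y\gamma'+(2\l+4\l^2y^2)\gamma\big)$. We obtain, uniformly in $\l$,
$$
S_R(\l)=-4q\l I_R-\tfrac16\tau_R\,\partial_z^3\mathcal B_R(0,\l)+O(R^{-\theta}).
$$
Now $\partial_z^3\mathcal B_R(0,\l)$ is a cubic polynomial in $\l$ with bounded coefficients, the leading one being $8\int y^3\gamma\phi^R\ge c$. Lemma~\ref{lem:SR}, first with $\vartheta=\vartheta_0'''$ and then with $\vartheta=\vartheta_0$, yields
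\begin{equation}\label{auxiliary}
\tau_R=O(R^{-\theta}),\qquad I_R=O(R^{-\theta}).
\end{equation}

\noindent\textit{The hole. } Let $G(y)=y_+\zeta(y)$, so that $G''=\delta-\gamma_1$, and let $\mu_0=L\phi_0$. Testing this last equation with $RG(x/R)$ we find
$$
\int\mu_0\,x_+\zeta(x/R)\,dx=R^3\int J(z)A(z/R)\,dz,\qquad A(z)=\int\phi^R(y)\big(G(y+z)-G(y)\big)\,dy.
$$
Put $\Psi(z)=\int_0^z(z-s)\phi_0(-s)\,ds\ge0$ and $f(z)=A(z)-R^{-3}\Psi(Rz)\X_{[-1,1]}(z)$. For $|z|\le1$ we have $f''(z)=-\int\phi^R(y)\gamma_1(y+z)\,dy$. Thus \eqref{Taylor} applies, with $f''(0)=-I_R$, and \eqref{auxiliary} gives
\begin{equation}\label{balance}
\int\mu_0\,x_+\zeta(x/R)\,dx=\int_{|z|\le R}J(z)\Psi(z)\,dz+O(R^{1-\theta}).
\end{equation}
By Proposition~\ref{prop:stationary} and \eqref{blowdown}, outside a bounded set $\mu_0$ is comparable to $|x|\X_\H$, and $\Psi$ is comparable to $|z|^3$.

If $\theta<1$, \eqref{tails} implies $\int_{|z|\le R}|z|^3J=O(R^{1-\theta})$. Then \eqref{balance} and its mirror image give $\int_{\H\cap(-R,R)}x^2=O(R^{1-\theta})$. If $\theta=1$, the same two identities show that $\int|z|^3J$ and $\int_\H x^2$ are finite or infinite together, and so both are finite. In either case a dyadic summation and \eqref{omega0} give
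\begin{equation}\label{omega0.rate}
\omega_0(R)\le C[x^2J+|x|\X_\H]_R=O(R^{-\theta}).
\end{equation}

\noindent\textit{The initial datum. } Let $\pi_t$ be the probability measure proportional to $\xi^2\e^{-qt\xi^2}d\xi$. Then $\int g_\xi^\pm\,d\pi_t(\xi)=x_\pm\e^{-x^2/(4qt)}$ and $\e^{-qt\xi^2}d\pi_t=2^{-3/2}d\pi_{2t}$. Integrating \eqref{far} against $\pi_t$ we get
$$
2^{-3/2}\int u_0x_\pm\big(1-\e^{-x^2/(8qt)}\big)\le\int|u-v|(t)\,x_\pm\e^{-x^2/(4qt)}+C\omega_0(t^{1/2})\le CE(t)+C\omega_0(t^{1/2}).
$$
Since $u_0\ge0$, this and \eqref{omega0.rate} show that $\omega(R)=O(R^{-\theta})$.
\end{proof}

\noindent\emph{Remark. } The moment conditions of Theorem~\ref{thm:main} are needed. Suppose first that the side $+$ is thin, and that $u_0\ge0$ is bounded and vanishes in $\H$, but $\int x_+u_0=\infty$. The truncations $u_0\X_{(-n,n)}$ have arbitrarily large $M_+$. So, by comparison and Theorem~\ref{thm:main}, $t\|u(t)\|_\infty\to\infty$.

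Suppose now that $J$ is a probability density which violates \eqref{HJ}, and that a solution satisfies $t|u(x,t)|\le C\eta_t(x)+o(1)$ uniformly in $x$, with $\eta_t=\e^{-cx^2/t}$. Then $t|u(2t)|\le C\e^{tL}\eta_t+o(1)$. If $\int z^2J=\infty$, Fatou's lemma gives $t(1-\operatorname{Re}\hat J(\xi t^{-1/2}))\to\infty$ for $\xi\ne0$, and $\|\e^{tL}\eta_t\|_\infty\to0$ by Fourier inversion. If $\int z^2J<\infty$ but $\int zJ\ne0$, Chebyshev's inequality gives $\e^{tL}\eta_t\to0$ uniformly for $x=O(t^{1/2})$. In both cases $tu\to0$ in the far field scale, and no dipole appears.

\section{The second term}\label{sect:second}

We finish by applying Proposition~\ref{prop:stability} to a corrected approximant.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Now $\omega_0(R)\le C/R$. Letting $R\to\infty$ in the bounds for $R[K]_R$ and $R[N]_R$, we see that $K$ and $|N|$ have finite first moments. Moreover, $\int yK=m_3/6$. We write $\phi_0=M_+x_++M_-x_-+\psi-\sigma$ according to \eqref{decomposition}. The functions $\mu_\pm$ are bounded and have bounded support. Hence $\rho\sigma\in L^1\cap L^\infty$ and $\psi'\in L^1$, and the limits $c_\pm=\psi(\pm\infty)$ exist.

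For $\pm x>0$ let $V=(M_\pm|x|+c_\pm)h+w$. With $s=x^2/(2qt)$ we have $D'=(1-s)h$ and $2qtD'''=-(s^2-6s+3)h$. Therefore, for $\pm x>0$,
\begin{equation}\label{V}
V=M_\pm|x|h+(c_\pm-3b_\pm)D'-2qb_\pm tD''',\qquad\partial_tV-qV''=-\frac{m_3}6M_\pm(|x|h)'''.
\end{equation}
Let $U=u-v-\X_\Omega w$. In $\Omega$ it solves $\partial_tU=LU-\tilde r$, with $\tilde r=r+\partial_tw-Lw+J*(\X_\H w)$. We claim that, as $t=R^2\to\infty$,
\begin{equation}\label{claim}
\|\tilde r\|_\infty=O(R^{-5}),\qquad\|\tilde r\|_1=o(R^{-4}),\qquad\sup_{|\xi|\le B/R}\Big|\int U(t)g_\xi^\pm\Big|=o(R^{-1}).
\end{equation}
Granting this, interpolation and \eqref{majorant} show that Proposition~\ref{prop:stability} applies with $r_1=\tilde r$, $r_2=0$ and some $\ep=o(t^{-1/2})$. This is the asserted expansion. The limit of $t^{1/2}E(t)$ then follows from $w(x,t)=R^{-3}w(x/R,1)$.

\medskip

\noindent\textit{The residual. } We go back to the proof of Lemma~\ref{lem:residual}. It gives $\|r_1\|_\infty=O(R^{-5})$, and by \eqref{res.sigma} $r_2=O(R^{-5})$ in $L^1\cap L^\infty$. Dominated convergence gives, in $L^1$,
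$$
qk-K*k=\frac{m_3}6k'+o(R^{-1}),\qquad(\eta-\eta(0))K=o(R^{-1})
$$
for the terms in \eqref{res.linear}, and likewise for $x_-$. For the terms in \eqref{res.psi} it gives, in $L^1(\R_\pm)$,
$$
\psi(\dot\eta-L\eta)=c_\pm(\dot\eta-q\eta'')+o(R^{-1}),\qquad\int J(z)\mathcal A_z\,dz=o(R^{-1}).
$$
In the last estimate we used \eqref{even} and $\|\psi(\cdot-z)-\psi\|_1\le C|z|$. Hence, by \eqref{V},
$$
r=\frac{m_3}6M_\pm(|x|h)'''+c_\pm(\partial_th-qh'')+o(R^{-4})=qw''-\partial_tw+o(R^{-4})\quad\text{in }L^1(\R_\pm).
$$
The function $w(\cdot,1)$ is $C^1$, is $O(x^2)$ at the origin, and has second derivative in $L^1\cap L^\infty$. So $Lw=K*w''=qw''+o(R^{-4})$ in $L^1$. Moreover $\partial_tw$ and $Lw$ are $O(R^{-5})$ in $L^\infty$, and $\X_\H w$ is $O(R^{-5})$ in $L^1\cap L^\infty$. This proves the first two estimates in \eqref{claim}.

\medskip

\noindent\textit{The first moment. } By symmetry we only consider the sign $+$. We have $(K*\phi_0)''=L\phi_0=\mu_0$, and $K*\phi_0=M_+(qx-m_3/6)+qc_++o(1)$ as $x\to\infty$. Hence Taylor's formula gives, for $F$ as in \eqref{moment},
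$$
\int\phi_0F=(K*\phi_0)(0)-\int x_+\mu_0=qc_+-\frac{m_3}6M_+=q(c_+-2b_+).
$$
Since $\rho F\in L^1$, Theorem~\ref{thm:main} and \eqref{moment} imply $m'(s)=h(0,s)\big(\int\phi_0F+o(1)\big)$. Integrating over $(s,\infty)$,
$$
m(s)=M_++(4b_+-2c_+)\Gamma(0,s)+o(s^{-1/2}).
$$
On the other hand, $\int x_+D'=-2\Gamma(0,s)$ and $\int x_+D'''=h(0,s)$. So \eqref{V} gives $\int x_+V(s)=M_++(4b_+-2c_+)\Gamma(0,s)$. Thus $\tilde m(s)=\int(u-V)(s)\,x_+$ is $o(s^{-1/2})$ as $s\to\infty$, and $O(s^{-1/2})$ for all $s>0$.

\medskip

\noindent\textit{Low frequencies. } Let $|\xi|\le B/R$, $g=g_\xi^+$, $f=g-x_+$ and $\tilde d(s)=\int(u-V)(s)f$. Since $|f|\le Cx_+\beta_R^2$ and $x^2u_0\in L^1$, we have $\tilde d(0^+)=\int u_0f=o(R^{-1})$. As $f$, $f'$ and $f''$ vanish at $0$, integration by parts in \eqref{V} yields
$$
\frac d{ds}\int Vf=-q\xi^2\int Vg-\frac{m_3}6M_+\xi^2\int Dg'.
$$
Let $K_1(y)=\int_y^\infty K$ for $y>0$ and $K_1(y)=-\int_{-\infty}^yK$ for $y<0$. Then $K_1\in L^1$, $\int K_1=m_3/6$ and $\int u\,(K^**g-qg)=\int(K_1*u)g'$. Using \eqref{weak} we arrive at
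$$
\tilde d'+q\xi^2\tilde d=-q\xi^2\tilde m-\xi^2\underbrace{\int_0^\infty\Big(K_1*u-\frac{m_3}6M_+D\Big)g'}_{\mathcal C(s)}-\int u\,J^**(\X_\H f).
$$
Theorem~\ref{thm:main} and the bound $\|\rho u(s)\|_1\le C$ imply that $\|u(s)-(M_+x_++M_-x_-)h(s)\|_1=o(s^{-1/2})$. Since $|g'|\le1$ and translations are continuous in $L^1$, it follows that $\mathcal C(s)=o(s^{-1/2})$ as $s\to\infty$, uniformly in $\xi$. Also, $\mathcal C(s)=O(s^{-1/2})$ for all $s>0$. Finally, $\|\X_\H f\|_1\le CR^{-2}$. By Corollary~\ref{cor:size},
$$
|\tilde d(t)|\le|\tilde d(0^+)|+\frac C{R^2}\int_0^t\big(|\tilde m|+|\mathcal C|\big)\,ds+\frac C{R^2}=o(R^{-1}).
$$
Therefore $\int(u-V)(t)g=\tilde d(t)+\tilde m(t)=o(R^{-1})$. It only remains to note that
$$
\int|V-v-\X_\Omega w|\,|g|\le\int_0^\infty|\phi_0-M_+x-c_+|\,D+\int_\H|xw|=o(R^{-1}).
$$
This completes the proof of \eqref{claim}.
\end{proof}

\begin{thebibliography}{99}

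\bibitem{CGQ} Ca\~nizo, J.\,A.; G\'arriz, A.; Quir\'os, F. \emph{Large-time estimates for the Dirichlet heat equation in exterior domains.} arXiv:2503.01492.

\bibitem{CEQW1} Cort\'azar, C.; Elgueta, M.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic behavior for a nonlocal diffusion equation in domains with holes.} Arch. Ration. Mech. Anal. 205 (2012), 673--697.

\bibitem{CEQW2} Cort\'azar, C.; Elgueta, M.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic behavior for a nonlocal diffusion equation on the half line.} Discrete Contin. Dyn. Syst. 35 (2015), 1391--1407.

\bibitem{CEQW3} Cort\'azar, C.; Elgueta, M.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic behavior for a one-dimensional nonlocal diffusion equation in exterior domains.} SIAM J. Math. Anal. 48 (2016), 1549--1574. Numbering as in arXiv:1412.0731.

\bibitem{CEQW4} Cort\'azar, C.; Elgueta, M.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic behavior for a nonlocal diffusion equation in exterior domains: the critical two-dimensional case.} J. Math. Anal. Appl. 436 (2016), 586--610.

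\bibitem{DTW1} Denisov, D.; Tarasov, A.; Wachtel, V. \emph{Asymptotic expansions for normal deviations of random walks conditioned to stay positive.} arXiv:2412.09145.

\bibitem{DTW2} Denisov, D.; Tarasov, A.; Wachtel, V. \emph{Corrected diffusion approximation for random walks conditioned to stay positive.} arXiv:2602.18120.

\bibitem{DW} Denisov, D.; Wachtel, V. \emph{Random walks in cones.} Ann. Probab. 43 (2015), 992--1044.

\bibitem{Do} Doney, R.\,A. \emph{Local behaviour of first passage probabilities.} Probab. Theory Related Fields 152 (2012), 559--588.

\bibitem{GRS} Gelfand, I.; Raikov, D.; Shilov, G. \emph{Commutative normed rings.} Chelsea, New York, 1964.

\bibitem{GX} Grama, I.; Xiao, H. \emph{Local limit theorems for conditioned random walks by the heat kernel approximation.} arXiv:2509.14009.

\bibitem{I} Ibragimov, I.\,A. \emph{On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables.} Theory Probab. Appl. 11 (1966), 559--579.

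\bibitem{IR} Ignat, L.\,I.; Rossi, J.\,D. \emph{A nonlocal convection-diffusion equation.} J. Funct. Anal. 251 (2007), 399--437.

\bibitem{S} Schonbek, M.\,E. \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations.} Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{T} Tarasov, A. \emph{Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints.} arXiv:2610.33612.

\bibitem{U} Uchiyama, K. \emph{One dimensional random walks killed on a finite set.} Stochastic Process. Appl. 127 (2017), 2864--2899. Numbering as in arXiv:1603.02117.

\bibitem{V} Vysotsky, V. \emph{Limit theorems for random walks that avoid bounded sets, with applications to the largest gap problem.} Stochastic Process. Appl. 125 (2015), 1886--1910.

\end{thebibliography}

\end{document}
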